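\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\RP{{\mathbb{RP}}}
\def\CP{{\mathbb{CP}}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cl#1{\langle #1\rangle}

\begin{document}

\title{A note on the converse of the Chern--Weil theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler characteristic and the real characteristic numbers of a bundle with
compact structure group are integrals of local expressions in a metric and a
connection. We prove that no further invariant can be recovered from the
distribution of the local geometry, with no assumption of regularity or
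additivity, and whatever the values of the invariant. Indeed, two bundles
with the same numbers carry metrics and connections for which one can be cut
into finitely many pieces and reassembled into the other.
\end{abstract}

\maketitle

By the Gauss--Bonnet--Chern theorem, the Euler characteristic of a closed
Riemannian manifold can be written as
$$
  \chi(M)=\int_M f(x)\,dx,
$$
where $f(x)$ depends only on the metric near $x$. Chern--Weil theory gives
formulae of the same shape for the Pontryagin numbers and for the real
characteristic numbers of a bundle with a connection. Singer asked whether
other invariants arise in this way. For integrands that are polynomial in the
derivatives of the metric there are none, see Gilkey \cite{Gil}.

This leaves out much that deserves to be called local. The integrand could be
discontinuous, or depend on a whole ball around $x$. Many integrals, none of
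them an invariant, could be combined in a non-linear way. The invariant could
also be a torsion one, like a Stiefel--Whitney number. Here we answer the
question in this generality, for manifolds and for bundles with any compact
structure group: still nothing new appears (Theorem \ref{main}).

To prove this, we take two manifolds with the same characteristic numbers and
build geometries on them in which every local configuration occurs equally
often (Theorem \ref{cong}). The problem turns out to depend only on the
cobordism class, so the point is to deal with torsion. A bundle with finite
structure group is locally indistinguishable from a product, and such bundles
account for all the torsion that we need (Theorem \ref{tors}).

The topological approach to Singer's question goes back to Miller's thesis on
local isomorphisms of manifolds \cite{Mil}, which is credited with the case of
real-valued integrals of a metric. We claim no novelty for that case. We have
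not seen the thesis, and cannot exclude further overlap with it when there is
no bundle. For triangulations in place of metrics, local formulae for rational
classes were obtained by Levitt and Rourke \cite{LR} and classified by
Gaifullin \cite{Gai}. The closest recent result is due to Del Zotto, Gadde and
Putrov \cite{DGP}: an oriented cobordism invariant that is a sum over the
vertices of a coloured triangulation is, on smooth manifolds, a function of
the Pontryagin numbers. Our invariants are not assumed to be sums or cobordism
invariants, and we include non-orientable manifolds and bundles. Their
conjecture for PL manifolds that cannot be smoothed is not addressed here.

\section{Local geometry determines only the Chern--Weil numbers}

\begin{notation}
Fix $n\ge 1$ and a compact Lie group $H$, possibly trivial or disconnected.
We treat two cases at once. In the {\em oriented case} all manifolds are
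oriented and all isomorphisms preserve the orientation. In the
{\em unoriented case} there is no such condition.

A {\em pair} $(M,\xi)$ is a closed smooth $n$-manifold, not necessarily
connected, with a principal $H$-bundle. Except in cobordism arguments, $M$ is
non-empty. A {\em geometry} on it is a smooth Riemannian metric on $M$ together
with a connection on $\xi$. Its {\em Chern--Weil numbers} are $\chi(M)$ and, in
the oriented case only, the values on $[M]$ of the characteristic classes of
$(TM,\xi)$ given by $H^n(BSO\times BH;\R)$.
\end{notation}

\begin{definition}
Write $B_r(x)$ for the open ball of radius $r$ with centre $x$, together with
its bundle and geometry. Geometries on $(M,\xi)$ and $(M',\xi')$ have
{\em the same $r$-statistics} if there is a measure-preserving bijection
$\phi:M\to M'$ with $B_r(x)\cong B_r(\phi(x))$ for all $x$, by isomorphisms that
match the centres.

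An invariant $\Lambda$ of pairs, with values in any set, is {\em locally
determined} if there is an $r>0$ such that $\Lambda(M,\xi)=\Lambda(M',\xi')$
whenever the two pairs carry geometries with the same $r$-statistics.
\end{definition}

\begin{example}
Let $f$ be any real function of isomorphism classes of balls for which
$$
  I_f=\int_M f(B_r(x))\,dx
$$
always exists. If $I_f$ is independent of the geometry, it is a locally
determined invariant. The Chern--Weil numbers are of this form. More generally,
an invariant is locally determined if it can be computed in any way from a
family of such integrals with a common $r$.
\end{example}

\begin{theorem}
\label{main}
An invariant is locally determined if and only if it is a function of the
Chern--Weil numbers. An invariant of the form $I_f$ is a linear combination of
them.
\end{theorem}

\noindent
We deduce this from a statement about cutting and reassembling.

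\begin{definition}
A {\em piece} is a relatively compact subset, with boundary of measure zero, of
an $n$-manifold (not necessarily closed) with an $H$-bundle and a geometry. Two
pieces are {\em isomorphic} if one is carried onto the other by an isomorphism
of geometries between open neighbourhoods of their closures. They are
{\em congruent} if they have finite partitions into pieces $A_1,\dots,A_k$ and
$A_1',\dots,A_k'$ with $A_i$ isomorphic to $A_i'$ for all $i$.
\end{definition}

\begin{theorem}
\label{cong}
Two pairs $(M,\xi)$ and $(M',\xi')$ carry congruent geometries if and only if
they have the same Chern--Weil numbers. In that case, any given geometries can
be made congruent by altering them inside prescribed non-empty open sets
$V\subset M$ and $V'\subset M'$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Functions of the Chern--Weil numbers are locally determined, as in the example.
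Conversely, suppose two pairs have the same numbers, and give them congruent
geometries. The isomorphisms between the pieces combine to a measure-preserving
bijection $\phi$. There are finitely many of them, and each is defined near a
compact set, so $B_\epsilon(x)\cong B_\epsilon(\phi(x))$ for some $\epsilon>0$
and all $x$. After multiplying all lengths by $r/\epsilon$, the geometries have
the same $r$-statistics. So every locally determined invariant agrees on the two
pairs.

Using a basis of integral classes, record the Chern--Weil numbers of a pair as
a vector in $\Z^d$. These vectors form a semigroup under disjoint union. An
invariant $I_f$ is an additive function on this semigroup. It therefore extends
to the subgroup of $\Z^d$ that the semigroup generates, and then to a linear
form on $\R^d$.
\end{proof}

\begin{notation}
Congruence is an equivalence relation, as one sees by taking common refinements.
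The congruence classes of pieces form a commutative monoid under disjoint union.
Let $\cC$ be its Grothendieck group. Thus $[A]=[A']$ in $\cC$ if and only if
$A\sqcup X$ and $A'\sqcup X$ are congruent for some piece $X$.

Let $\cD\subset\cC$ be generated by the differences $[M,\gamma]-[M,\gamma']$,
where $\gamma$ and $\gamma'$ are geometries on the same pair. Every pair then has
a class
$$
  \cl{M,\xi}\in\cC/\cD,
$$
independent of the geometry. We omit $\xi$ when it is trivial.
\end{notation}

\begin{lemma}
\label{absorb}
If $\cl{M,\xi}=\cl{M',\xi'}$, then any geometries on the two pairs can be made
congruent by altering them inside prescribed non-empty open sets $V$ and $V'$.
\end{lemma}

\begin{proof}
Call $[B,\beta]-[B,\alpha]$ a {\em ball difference} if $B$ is a smoothly embedded
closed $n$-ball, and $\alpha,\beta$ are geometries near $B$ that agree outside a
compact subset of its interior. We first show that every element of $\cD$ is a
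sum of ball differences. Given geometries $\gamma,\gamma'$ on a pair, take a
finite partition of unity $\psi_1,\psi_2,\dots$ with each $\psi_j$ supported in
the interior of a ball. Since metrics and connections form convex sets,
$$
  \gamma_j=\gamma+(\psi_1+\dots+\psi_j)(\gamma'-\gamma)
$$
is a sequence of geometries leading from $\gamma$ to $\gamma'$. The classes of
consecutive terms differ by a ball difference, as required.

Now alter the given geometries so that there are closed balls $B\subset V$ and
$B'\subset V'$ that are isomorphic as pieces. Then
$[M\setminus B]-[M'\setminus B']$ lies in $\cD$, so it is a finite sum of ball
differences $[B_j,\beta_j]-[B_j,\alpha_j]$. Hence, for some piece $X$,
\begin{equation}
\label{stable}
  (M\setminus B)\sqcup\coprod_j(B_j,\alpha_j)\sqcup X
  \quad\text{and}\quad
  (M'\setminus B')\sqcup\coprod_j(B_j,\beta_j)\sqcup X
\end{equation}
are congruent. Cut $X$ into finitely many pieces $X_l$, each with closure in a
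coordinate ball.

Smoothly embed open balls around the $B_j$ and the $\overline{X_l}$ into the
interior of $B$, with disjoint closures and respecting the orientations if there
are any. Bundles over balls are trivial, so the embeddings lift to the bundles.
With a partition of unity, change the geometry on a compact subset of the
interior of $B$ so that it becomes $\alpha_j$ near each $B_j$, and the given
geometry of $X_l$ near each $\overline{X_l}$. Let $R$ be the complement in $B$ of
the $B_j$ and the $X_l$.

Copy this geometry to $B'$, and there replace every $\alpha_j$ by $\beta_j$. The
replacement changes nothing near $\overline R$. So $M$ and $M'$ are now congruent
to the two sides of \eqref{stable}, each with the same piece $R$ added.
\end{proof}

\begin{lemma}
\label{flat}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] If $G\subset H$ and the structure group of $\xi$ reduces to $G$, then
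$\cl{M,\xi}=\cl{M}$.
\item[(ii)] Let $Y$ and $F$ be closed manifolds with $\dim Y+\dim F=n$. Suppose
that $G$ acts smoothly on $F$, preserving the orientation in the oriented case.
Then for every principal $G$-cover $\tilde Y\to Y$,
$$
  \cl{\tilde Y\times_G F}=\cl{Y\times F}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the flat connection coming from the reduction, and cut $M$ into pieces
small enough that it is trivial near their closures.

(ii) Take any metric on $Y$ and a $G$-invariant one on $F$, and give both total
spaces the resulting local product metric. Cut $Y$ into pieces near whose closures
the cover is trivial. Their preimages in the two total spaces are isomorphic.
\end{proof}

Write $\Omega_*$ for oriented or unoriented bordism, according to the case. The
next lemma is the standard surgery argument for cut-and-paste invariants,
cf.\ \cite{KKNO}.

\begin{lemma}
\label{surgery}
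Let $s=\cl{S^n}$. The map $(M,\xi)\mapsto\cl{M,\xi}$ induces a homomorphism
$$
  \Phi:\Omega_n(BH)\longrightarrow(\cC/\cD)/\Z s.
$$
If $n$ is odd, then $s=0$.
\end{lemma}

\begin{proof}
Decompose a cobordism into handles, and trivialise its bundle over each handle.
A handle of index $0$ or $n+1$ adds or removes a sphere with the trivial bundle.
For $0\le k\le n-1$, a handle of index $k+1$ replaces
$$
  S^k\times D^{n-k}\qquad\text{by}\qquad D^{k+1}\times S^{n-k-1},
$$
and the trivialisations over these agree on the common boundary. Fix once and for
all metrics on these two manifolds that are products near the boundary and agree
on it. Give them the trivial connections, and extend the geometry over the common
complement, as a product along a collar. We see that the surgery changes
$\cl{M,\xi}$ by an element $c_k$ which depends only on $k$.

A surgery with $k=0$ turns $S^n\sqcup S^n$ into $S^n$, so $c_0=-s$. One with
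$k=n-1$ does the reverse, so $c_{n-1}=s$. For $k\le n-2$, surgery on the standard
$S^k\subset S^n$ gives $S^{k+1}\times S^{n-k-1}$, and surgery on the first factor
restores $S^n$. Hence $c_k+c_{k+1}=0$, and $c_k=(-1)^{k+1}s$ for all $k$. This
shows that $\Phi$ is well defined, and it is clearly additive.

Let $n$ be odd. The two values of $c_{n-1}$ give $2s=0$. The manifold $\RP^n$ is
an orientable circle bundle over $\CP^{(n-1)/2}$, so it bounds, and
$\cl{\RP^n}\in\Z s$. By Lemma \ref{flat}(ii) with $F$ two points,
$s=2\cl{\RP^n}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
The Chern--Weil numbers are integrals of local densities, so they agree for
congruent geometries.

Conversely, suppose that they agree, and let
$x=[M,\xi]-[M',\xi']\in\Omega_n(BH)$. In the oriented case $x$ is torsion, because
$\Omega_n(BH)\otimes\Q\cong H_n(BSO\times BH;\Q)$. In the unoriented case $2x=0$,
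and $x$ has even Euler characteristic. By Theorem \ref{tors} below and Lemma
\ref{flat}, we have $\Phi(x)=0$. In other words,
$$
  \cl{M,\xi}-\cl{M',\xi'}=ks\qquad\text{for some }k\in\Z.
$$
If $n$ is odd, the right-hand side is $0$ by Lemma \ref{surgery}. If $n$ is even,
integrating the Gauss--Bonnet--Chern density over pieces gives a homomorphism
$\cC\to\R$ that vanishes on $\cD$. Applying it, we find that
$2k=\chi(M)-\chi(M')=0$. In both cases Lemma \ref{absorb} completes the proof.
\end{proof}

\begin{remark}
Take $H=1$ and pass to the interiors of the pieces. We find that two closed
$n$-manifolds have metrics with isometric open subsets of full measure if and only
if their Euler characteristics are equal. This applies to any two manifolds of the
same odd dimension. It also applies to $\RP^4$ and $\RP^2\times\RP^2$, which are
distinguished by the Stiefel--Whitney number $w_1^4$.
\end{remark}

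\begin{remark}
The coefficients in the small time expansions of the heat traces on $p$-forms are
integrals of local densities, and together they determine $\dim M$ and $\chi(M)$,
see \cite{Gil}. They determine nothing else about the underlying manifold. By
Theorem \ref{cong}, any two closed manifolds with the same dimension and Euler
characteristic have metrics for which all these coefficients agree, for every $p$.
\end{remark}

\section{Torsion in cobordism}

It remains to show that the bundles in Lemma \ref{flat} are plentiful enough.
Representing cobordism classes by fibre bundles with finite structure group is an
idea of Conner and Floyd \cite{CF} and Burdick \cite{Bur}, and the projective
bundles used below are among those studied by Stong \cite{Sto}. The reduction to
finite subgroups follows the method of Milnor \cite{MilD}. We derive what we need
from the theorems of Thom and Wall and the transfer of Becker and Gottlieb.

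\begin{theorem}
\label{tors}
Let $x\in\Omega_n(BH)$ be a torsion class. In the unoriented case, suppose also
that it has even Euler characteristic. Then $x$ lies in the subgroup generated by
the differences
$$
  [M,\xi]-[M]\qquad\text{and}\qquad[\tilde Y\times_G F]-[Y\times F]
$$
of the two kinds in Lemma \ref{flat}.
\end{theorem}

\begin{lemma}
\label{finite}
Every torsion class in $\Omega_n(BH)$ comes from $\Omega_n(BG)$ for some finite
subgroup $G\subset H$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $H$, let $N$ be its normaliser, and put $W=N/T$.
Then $W$ is finite. As $N$ meets every component of $H$, we have $\chi(H/N)=1$ just
as for connected groups.

Let $K$ be a finite skeleton of $BH$ with $\Omega_n(K)=\Omega_n(BH)$, and let
$p:E\to K$ be the restriction of the $H/N$-bundle $BN\to BH$. The transfer
\cite{BG} is a stable map $\tau:K_+\to E_+$ such that $p\tau$ acts on integral
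homology as multiplication by $\chi(H/N)=1$. So $p\tau$ is a stable equivalence,
and $p_*:\Omega_n(E)\to\Omega_n(K)$ is split surjective. Hence our class lifts to
a torsion class $y\in\Omega_n(BN)$.

Let $T_0$ be the torsion subgroup of $T$. As $T/T_0$ is a $\Q$-vector space,
$H^2(W,T/T_0)=0$, and the map of abstract groups $N/T_0\to W$ has a section. Let
$N_0\subset N$ be the preimage of this section, with the discrete topology. It is
an extension of $W$ by $T_0$, and so an increasing union of finite groups.

The map $BN_0\to BN$ is a map of fibrations over $BW$. On the fibres it is a
product of copies of $B(\Q/\Z)\to BS^1$, which induces an isomorphism on mod $\ell$
homology for every prime $\ell$. By the Serre spectral sequence,
$H_*(BN,BN_0;\F_\ell)=0$ for all $\ell$, so the groups $H_*(BN,BN_0;\Z)$ are
$\Q$-vector spaces. By the Atiyah--Hirzebruch spectral sequence, so is
$\Omega_n(BN,BN_0)$. The torsion class $y$ maps to zero there, and therefore comes
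from
$$
  \Omega_n(BN_0)=\varinjlim\Omega_n(BG),
$$
the limit being taken over the finite subgroups of $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tors}]
By Lemma \ref{finite}, $x=[M,\xi]$ where $\xi$ has finite structure group.
Subtracting $[M,\xi]-[M]$ leaves the class $[M]\in\Omega_n$, which satisfies the
same hypotheses. Let $J\subset\Omega_*$ be the subgroup generated by the
differences of the second kind, in all dimensions. It is an ideal, since an extra
factor can be absorbed into the base $Y$. We have to prove that $[M]\in J$.

\smallskip
{\em The unoriented case.}
Write $s_k$ for the Stiefel--Whitney number of a $k$-manifold given by the sum of
the $k$th powers of the roots of its total Stiefel--Whitney class. It vanishes on
products of two manifolds of positive dimension. By Thom's theorem \cite{Tho},
$\Omega_*$ is a polynomial ring over $\F_2$ with one generator $z_k$ in each degree
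$k$ not of the form $2^i-1$, and any classes with $s_k(z_k)=1$ can serve as the
generators. Take $z_2=[\RP^2]$. We claim that all the others can be chosen in $J$.

Let $k\ge4$ not be of the form $2^i-1$, and let $1\le a\le k-1$. With $L$ the
tautological line bundle on $\RP^a$, put
$$
  E_a={\mathbb P}(L\oplus\R^{k-a})=S^a\times_{\Z/2\Z}\RP^{k-a}.
$$
Its mod 2 cohomology ring and total Stiefel--Whitney class are
$$
  \F_2[t,u]/\bigl(t^{a+1},\,u^{k-a}(u+t)\bigr)
  \quad\text{and}\quad
  (1+t)^{a+1}(1+u+t)(1+u)^{k-a}.
$$
The monomial $t^iu^{k-i}$ is the non-zero top class for $0\le i\le a$, and is zero
for $i>a$. Therefore
$$
  s_k(E_a)\equiv k-a+\sum_{i=0}^a\binom ki
  \equiv\sum_{i=2}^a\Bigl(\binom ki+1\Bigr)\mod 2.
$$
Since $k+1$ is not a power of 2, some $\binom ki$ is even. By symmetry, this happens
for some $i$ with $2\le i\le k-1$. Let $a$ be the least such $i$. Then
$s_k(E_a)=1$, and we may take
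$$
  z_k=[E_a]-[\RP^a\times\RP^{k-a}]\in J.
$$
These generators have even Euler characteristic, while $\chi(\RP^2)=1$. Since
$\chi(M)$ is even, the expression for $[M]$ in the generators does not contain the
monomial $z_2^{n/2}$. So $[M]\in J$.

\smallskip
{\em The oriented case.}
For $m$ odd and $l$ even, let
$$
  P(m,l)=S^m\times_{\Z/2\Z}\CP^l
$$
be the Dold manifold, where the group acts by the antipodal map and by complex
conjugation. Both preserve the orientation. A reflection of $S^m$ induces an
orientation-reversing involution of $P(m,l)$; let $Q(m,l)$ be its mapping torus.

We use the following results of Wall \cite{Wal}. Let ${\mathfrak W}_*$ be the ring
of unoriented cobordism classes of manifolds whose $w_1$ is induced by a map
$\theta$ to the circle. Taking a regular fibre of $\theta$ gives an additive map
$\partial:{\mathfrak W}_{n+1}\to\Omega_n$, whose image is the torsion subgroup.
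Moreover, ${\mathfrak W}_*$ is generated as a ring by complex projective spaces and
by manifolds $P(m,l)$ and $Q(m,l)$ with $m$ odd and $l$ even.

So it is enough to show that
$$
  \partial[Q_1\times\dots\times Q_j\times Z]\in J,
$$
where $Z$ is orientable and $Q_i=Q(m_i,l_i)$. Let $\theta_i:Q_i\to\R/\Z$ be the
projection, with fibre $P_i=P(m_i,l_i)$. We may take
$\theta=\theta_1+\dots+\theta_j$.

If $j=0$, the class is zero. If $j=1$, it is $[P_1\times Z]$. Modulo $J$ this equals
$[\RP^{m_1}\times\CP^{l_1}\times Z]$, which is zero because $\RP^{m_1}$ bounds.

If $j\ge2$, then $\theta^{-1}(0)$ is a bundle with fibre
$F=P_1\times\dots\times P_j\times Z$ over the torus
$T^{j-1}=\{\sum\theta_i=0\}$. Its monodromy group consists of the products of an
even number of the involutions of the $P_i$, so it is finite and preserves the
orientation. Modulo $J$ the class equals $[T^{j-1}\times F]$, which is zero because
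the torus bounds.
\end{proof}

\begin{remark}
Compactness of $H$ cannot be dropped if the numbers are defined by the cohomology
of $BH$, as above. There are flat ${\rm SL}_2(\R)$-bundles over surfaces with
non-zero Euler number \cite{MilF}. The proof of Lemma \ref{flat}(i) shows that they
are congruent to trivial bundles.
\end{remark}

\begin{remark}
It is also essential that the geometries are smooth and not required to be real
analytic. A local isometry between connected complete analytic Riemannian manifolds
extends to an isometry of their universal covers \cite[Ch.~VI, \S6]{KN}. Thus the
3-sphere and the 3-torus have congruent smooth metrics, but no congruent analytic
ones.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
J. C. Becker, D. H. Gottlieb, The transfer map and fiber bundles,
Topology 14 (1975), 1--12.

\bibitem{Bur}
R. O. Burdick, Oriented manifolds fibered over the circle,
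Proc. Amer. Math. Soc. 17 (1966), 449--452.

\bibitem{CF}
P. E. Conner, E. E. Floyd, Fibring within a cobordism class,
Michigan Math. J. 12 (1965), 33--47.

\bibitem{DGP}
M. Del Zotto, A. Gadde, P. Putrov, Multipartite entanglement, TQFT partition
functions and PL bordism, preprint, 2026, arXiv:2611.07000.

\bibitem{Gai}
A. A. Gaifullin, Local formulae for combinatorial Pontryagin classes,
Izv. Math. 68 (2004), 861--910.

\bibitem{Gil}
P. B. Gilkey, Invariance theory, the heat equation, and the Atiyah--Singer index
theorem, 2nd ed., CRC Press, 1995.

\bibitem{KKNO}
U. Karras, M. Kreck, W. D. Neumann, E. Ossa, Cutting and pasting of manifolds;
SK-groups, Publish or Perish, 1973.

\bibitem{KN}
S. Kobayashi, K. Nomizu, Foundations of differential geometry, Vol. I,
Interscience, 1963.

\bibitem{LR}
N. Levitt, C. Rourke, The existence of combinatorial formulae for characteristic
classes, Trans. Amer. Math. Soc. 239 (1978), 391--397.

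\bibitem{Mil}
E. Y. Miller, Local isomorphisms of Riemannian, Hermitian, and combinatorial
manifolds, Ph.D. thesis, Harvard University, 1973.

\bibitem{MilF}
J. Milnor, On the existence of a connection with curvature zero,
Comment. Math. Helv. 32 (1958), 215--223.

\bibitem{MilD}
J. Milnor, On the homology of Lie groups made discrete,
Comment. Math. Helv. 58 (1983), 72--85.

\bibitem{Sto}
R. E. Stong, On fibering of cobordism classes,
Trans. Amer. Math. Soc. 178 (1973), 431--447.

\bibitem{Tho}
R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables,
Comment. Math. Helv. 28 (1954), 17--86.

\bibitem{Wal}
C. T. C. Wall, Determination of the cobordism ring,
Ann. of Math. 72 (1960), 292--311.

\end{thebibliography}

\end{document}
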